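\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\df}{\textbf}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\bJ}{\mathbf J}
\newcommand{\gate}[3]{\tikz[baseline=-0.6ex,scale=0.5]{
  \draw[line width=2.4pt] (0,0)--(-1,-1);
  \draw[line width=#1pt] (0,0)--(-1,1);
  \draw[line width=#2pt] (0,0)--(1,1);
  \draw[line width=#3pt] (0,0)--(1,-1);
  \filldraw[fill=white] (0,0) circle (0.3);}}

\title{The Classical Phase for Damped Quantum Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider a quantum circuit of two-qubit gates, of any depth and any layout,
in which every wire suffers amplitude damping of strength $\gamma$. We prove
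that if $\gamma\geq 0.903$ then a classical computer can sample the output in
polynomial time, with inverse-polynomial error in total variation. The gates
are arbitrary, and mid-circuit measurements and noiseless classical control
are allowed. Amplitude damping has no entanglement-breaking component, so the
percolation argument that gives such thresholds for other noise is not
available. More generally, the result holds for every qubit channel whose Choi
state has concurrence at most $5/16$. The proof combines a least-squares
problem with a parity argument for two copies of the circuit.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

An \df{architecture} of \df{arity} $k$ is a directed multigraph with vertices
$1,\dots,T$, in which every edge runs from a smaller vertex to a larger one,
and all in-degrees and out-degrees are at most $k$. We call the vertices
\df{gates} and the edges \df{wires}. Each wire carries a copy of $\C^d$ (a
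qubit, if $d=2$). In a \df{circuit} on this architecture, gate $t$ applies an
\df{instrument} and reports its \df{outcome} $b_t$. An instrument is a finite
list of linear maps $G_b$, from the tensor product of the incoming wires to
that of the outgoing wires, with $\sum_b G_b^*G_b=I$. It may depend on the
earlier outcomes: for each value of $(b_1,\dots,b_{t-1})$ it is supplied by a
classical \df{controller} that runs in time polynomial in $T$. Unitary gates,
general channels, fresh ancillas and measurements are all special cases. The
wiring is fixed in advance, but it need not be geometrically local, and the
depth is unrestricted.

Now let a fixed noise channel $\cN(\rho)=\sum_a K_a\rho K_a^*$ act on every
wire. We call $\cN$ \df{$k$-simulable} if there is a randomized classical
algorithm that, given a circuit of arity $k$ and $\delta>0$, samples
$(b_1,\dots,b_T)$ to within total variation distance $\delta$, using a number
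of arithmetic operations polynomial in $T$ and $1/\delta$. For example, $\cN$
is \df{entanglement-breaking} if its Kraus operators $K_a$ can be chosen to
have rank one. The state of the circuit is then a random product state at all
times, so $\cN$ is $k$-simulable for every $k$.

The standard model of energy relaxation in a qubit is \df{amplitude damping},
the channel $\cD_\gamma$ with Kraus operators
\[
K_0=\begin{pmatrix}1&0\\0&\sqrt{1-\gamma}\end{pmatrix},\qquad
K_1=\begin{pmatrix}0&\sqrt\gamma\\0&0\end{pmatrix},\qquad 0\leq\gamma\leq 1.
\]
These channels form a semigroup, and extra damping can be absorbed into the
gates, so simulability is monotone in $\gamma$. Thus there is a critical
damping strength
\[
\gamma_c:=\inf\{\gamma:\cD_\gamma\text{ is $2$-simulable}\}.
\]
Is $\gamma_c<1$? In other words, does some finite amount of relaxation rule
out every superpolynomial quantum speed-up? For depolarizing and dephasing
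noise the corresponding statement goes back to Aharonov and Ben-Or
\cite{AB96,A00}, but their method fails for $\cD_\gamma$ at every $\gamma<1$.
We show that the answer is nevertheless yes.

\begin{Thm}\label{T:damping}
The channel $\cD_\gamma$ is
\begin{align*}
&\text{$2$-simulable for }\gamma\geq 231/256;\\
&\text{$k$-simulable for }\gamma>1-\frac{\pi^2}{16(2k-1)^2}.
\end{align*}
In particular, $\gamma_c<0.903$.
\end{Thm}

These numbers come from a criterion that applies to all channels. For a
$d\times d$ matrix $K$ with singular values $s_1\geq\dots\geq s_d$, put
$e(K)=\sum_{p<q}s_ps_q$. Define
\[
\kappa(\cN):=\inf\sum_a e(K_a),
\]
where the infimum is over finite Kraus representations of $\cN$. For qubits
$e(K)=|\det K|$, and $\kappa(\cN)$ is the concurrence of the Choi state of
$\cN$, for which Wootters \cite{W98} gave a closed formula.

\begin{Thm}\label{T:main}
If $\kappa(\cN)<\pi/(8k-4)$ then $\cN$ is $k$-simulable. For $k=2$ it suffices
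that $3\kappa(\cN)+2\kappa(\cN)^3<1$, and this holds when
$\kappa(\cN)\leq5/16$.
\end{Thm}

It follows that every kind of qubit noise has a classical phase, and that the
simulability of entanglement-breaking noise survives arbitrary small
perturbations.

\begin{Thm}\label{T:all}
Fix $k$.
\begin{enumerate}
\item[(i)] If $\cN$ is any non-unitary qubit channel, then its iterate
  $\cN^n$ is $k$-simulable for all large $n$.
\item[(ii)] For each $d$, the $k$-simulable channels on $\C^d$ include a
  neighbourhood of the set of entanglement-breaking channels.
\end{enumerate}
\end{Thm}

In the other direction, the threshold theorem for fault-tolerant computation
\cite{AB08} shows that $\gamma_c>0$ unless $\mathsf{BQP}=\mathsf{BPP}$. Weak
damping even permits long computations without fresh ancillas \cite{BGH13}. So
under this standard assumption the transition is non-trivial. We do not
determine its location, and the degree of our polynomial grows without bound
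at the edge of the range in Theorem~\ref{T:main}.

The closest earlier result that we know is that of Pu, Wang, Dong, Wu and Lv
\cite{PWDWL}, who give a sampler for noise close to a reset. For amplitude
damping, their criterion holds when the damping axis is tilted away from the
measurement axis and $\gamma$ is close enough to $1$, depending on the tilt.
In the aligned case it fails for every $\gamma<1$. They also treat
sufficiently strong damping on a one-dimensional chain.
Theorem~\ref{T:damping} needs no assumption on the measurements or the
geometry. Shravan, Raza and Shlosberg \cite{SRS} sample damped IQP circuits of
at least logarithmic depth. Fefferman et al.\ \cite{FGGKS} asked whether
random circuits with damping are hard to sample; for strong damping our result
shows that not even the worst circuit is. Fawzi, M\"uller-Hermes and Shayeghi
\cite{FMS22} rule out the fault-tolerant protection of quantum data when the
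noise has zero quantum capacity, but this does not give a classical
simulation. For simulation under other noise, see
\cite{HN03,VHP05,TC22,ZLJG,NRYZG}.

\section{Preliminaries, and outline of proof}\label{S:prelim}

Let $S$ be the operator that exchanges the two factors of $\C^d\otimes\C^d$,
and let $P=(I-S)/2$ be the projection onto antisymmetric tensors. Both commute
with $K\otimes K$ for every matrix $K$. The quantity $e(K)$ enters the proof
through the following fact.

\begin{Lemma}\label{L:singlet}
For every $d\times d$ matrix $K$ there are $2d(d-1)$ matrices $M_j$ such that
\[
(K\otimes K)P=\sum_j M_j\otimes M_j
\qquad\text{and}\qquad
\sum_j M_j^*M_j\leq e(K)\,I .
\]
\end{Lemma}

\begin{proof}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and let $\tau$ run
over $I/2$, $i\sigma_1/2$, $i\sigma_2/2$, $i\sigma_3/2$. Then
$\sum_\tau\tau^*\tau=I$, and $\sum_\tau\tau\otimes\tau$ is the antisymmetric
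projection $P_2$ on $\C^2\otimes\C^2$. Take a singular value decomposition
$K=\sum_p s_pu_pv_p^*$. For $p<q$ let $U_{pq}$ be the matrix with columns
$u_p,u_q$, and $V_{pq}$ the one with columns $v_p,v_q$. The vectors
$(v_p\otimes v_q-v_q\otimes v_p)/\sqrt2$ form an orthonormal basis of the
range of $P$, so
\[
(K\otimes K)P=\sum_{p<q}s_ps_q\,(U_{pq}\otimes U_{pq})\,P_2\,
(V_{pq}\otimes V_{pq})^*.
\]
The matrices $\sqrt{s_ps_q}\,U_{pq}\tau V_{pq}^*$ therefore satisfy the first
condition. For them the sum in the second condition is
$\sum_{p<q}s_ps_qV_{pq}V_{pq}^*\leq e(K)I$.
\end{proof}

We also need an inclusion-exclusion formula for sets of odd size. Define
integers $c_j$ by $\tanh z=\sum_j c_jz^j/j!$. Thus $c_j=0$ for even $j$, while
$c_1=1$, $c_3=-2$ and $c_5=16$.

\begin{Lemma}\label{L:tanh}
If $n$ is odd then $\sum_j\binom nj c_j=1$.
\end{Lemma}

\begin{proof}
The sum is $n!$ times the coefficient of $z^n$ in $e^z\tanh z$. The odd part
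of this function is $\cosh z\tanh z=\sinh z$.
\end{proof}

\subsection*{Percolation and its limits}

Suppose that $\cN=p\cN'+(1-p)\cE$, where $\cN'$ is a channel and $\cE$ is an
entanglement-breaking channel. Then each wire may be cut, in effect, with
probability $1-p$. If $p<1/(2k-1)$, the remaining clusters have logarithmic
size with high probability, and they can be simulated directly. This is the
method of \cite{AB96,A00}; see \cite{TC22} for continuous time. For qubits
such a mixture has $\kappa(\cN)\leq p$, so Theorem~\ref{T:main} recovers this
conclusion with a somewhat worse constant: $0.3129\cdots$ in place of $1/3$
when $k=2$.

The advantage of Theorem~\ref{T:main} is that it needs no such decomposition.
Amplitude damping with $\gamma<1$ has none with $p<1$. Indeed, the Kraus
operators of a channel span the range of its Choi matrix, so those of $\cE$
would be combinations $\alpha K_0+\beta K_1$. The determinant of such a
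combination is $\alpha^2\sqrt{1-\gamma}$, so rank one forces $\alpha=0$. But
then every Kraus operator of $\cE$ annihilates the first basis vector, and
$\cE$ does not preserve the trace.

One might instead expand the logarithms of the output probabilities around
$\gamma=1$, as is done for depolarizing noise in \cite{ZLJG}. Here the
difficulty is that $\cD_1$ resets to a pure state, so that most outputs may
have probability zero at the centre of the expansion.

\subsection*{Outline of proof}

We work through the gates in order. As in simulations by quantum trajectories
(see e.g.\ \cite{CI23}), we sample which Kraus operator acts on each wire.
Following Bravyi, Gosset and Liu \cite{BGL22}, we also maintain the result of
an imaginary measurement of all the wires currently in use. To pass gate $t$,
it is then enough to know the direction of one vector $\varphi$ of bounded
dimension, the conditional state of the wires entering $t$.

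This vector is the value of a tensor network as large as the circuit, and it
may be very small because of cancellation. We make no attempt to evaluate it.
Instead we consider the tensors that arise when a few wires near $t$ are left
uncontracted. We cannot evaluate these either, but they satisfy linear
equations that involve only nearby gates. We find the solution of these
equations that has least weighted norm, and use it in place of the true one.
The idea of solving local constraints for unknown global ratios, and using two
copies to show that the solution is accurate, is due to Moitra \cite{M19}, who
used linear programming and a coupling to count satisfying assignments.

In our setting there is no coupling, and its role is played by parity. The
angle between two solutions is measured by the antisymmetric part of their
tensor product. In two copies of the network, each wire splits into a
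symmetric and an antisymmetric part. Each gate is unchanged by exchanging the
copies, so it meets an even number of antisymmetric wires, except for gate
$t$, which meets an odd number. Hence the antisymmetry cannot be absorbed
anywhere, and there must be a large connected set of antisymmetric wires. By
Lemma~\ref{L:singlet}, each of these costs a factor $\kappa$ on average. (On a
single line of qubit channels this is the familiar multiplicativity of
concurrence \cite{K08}.)

It remains to weigh this cost against the number of such sets. We grow them by
a fixed rule that never uses a wire twice and does not look at the sampled
data, and we count the possibilities with a generating function.

\subsection*{Organization}

In \S\ref{S:all} we deduce Theorem~\ref{T:all} from Theorem~\ref{T:main}. In
\S\ref{S:records} we reduce sampling to the estimation of $\varphi$. The local
equations and the parity argument are in \S\ref{S:parity}, and in
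\S\ref{S:least} we bound the error of the least solution by a generating
function. This is analyzed in \S\ref{S:analysis}, where
Theorems~\ref{T:damping} and~\ref{T:main} are proved.

\section{Other channels}\label{S:all}

Write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt
norms. We will use the Powers--St\o rmer inequality \cite{PS70}, which states
that $\|X^{1/2}-Y^{1/2}\|_2^2\leq\|X-Y\|_1$ for positive semidefinite matrices
$X$ and $Y$.

\begin{proof}[Proof of Theorem~\ref{T:all}]
For (i), multiplicativity of the determinant gives
$\kappa(\cN^n)\leq\kappa(\cN)^n$, so by Theorem~\ref{T:main} it suffices to
show that $\kappa(\cN)<1$. Since $\cN$ is not unitary, it has a representation
with two linearly independent Kraus operators. Some non-trivial linear
combination of them is singular. After mixing the two by a $2\times2$ unitary
matrix, we may therefore assume that one Kraus operator is singular but not
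zero. We always have $|\det K|\leq\|K\|_2^2/2$, and for this operator the
inequality is strict. As $\sum_a\|K_a\|_2^2=2$, we obtain $\kappa(\cN)<1$.

For (ii), let $\cE$ have Kraus operators $L_a$ of rank at most one. By adding
zeros we may assume that there are at least $d^2$ of them. Let $L$ be the
matrix whose columns are the $L_a$, each viewed as a vector of length $d^2$.
The Choi matrix of $\cE$ is $Y=LL^*$, and $L=Y^{1/2}V$ for some $V$ with
$VV^*=I$. Suppose that the Choi matrix $X$ of $\cN$ satisfies
$\|X-Y\|_1\leq\epsilon$. The columns $K_a$ of $X^{1/2}V$ are Kraus operators
for $\cN$, and
\[
\sum_a\|K_a-L_a\|_2^2=\|X^{1/2}-Y^{1/2}\|_2^2\leq\epsilon.
\]
Since $L_a$ has rank at most one, the singular values of $K_a$ satisfy
$\sum_{q\geq2}s_q^2\leq\|K_a-L_a\|_2^2$. Hence
\[
e(K_a)\leq\Bigl(\sum_{q\geq 2}s_q\Bigr)\Bigl(\sum_ps_p\Bigr)
\leq d\,\|K_a-L_a\|_2\,\|K_a\|_2 .
\]
By Cauchy--Schwarz and $\sum_a\|K_a\|_2^2=d$, we get
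$\kappa(\cN)\leq d^{3/2}\sqrt\epsilon$. So Theorem~\ref{T:main} applies
whenever $\epsilon$ is small enough in terms of $d$ and $k$.
\end{proof}

\section{Records}\label{S:records}

From now on we fix a circuit of arity $k$ and Kraus operators $K_a$ for $\cN$,
and we write $\kappa=\sum_ae(K_a)$. Let $M_{a,j}$ be the matrices given by
Lemma~\ref{L:singlet} for $K_a$, so that
\begin{equation}\label{E:M}
\sum_{a,j}M_{a,j}^*M_{a,j}\leq\kappa I.
\end{equation}

A wire is \df{alive} at time $t\in\{1,\dots,T+1\}$ if it runs from a gate
$s<t$ to a gate $s'\geq t$. Suppose we are given outcomes
$b=(b_1,\dots,b_{t-1})$, and a Kraus label $a_w$ for each wire $w$ that leaves
one of the gates $1,\dots,t-1$. These determine a vector $\psi_t(b,a)$ in the
tensor product of the living wires, by $\psi_1=1$ and
\[
\psi_{t+1}=\Bigl(\bigotimes_{w\text{ leaves }t}K_{a_w}\Bigr)G_{b_t}\,\psi_t .
\]
Here $G_{b_t}$ belongs to the instrument that the controller chooses for gate
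$t$ given $b$, and each operator acts on its own wires. The probability of the
outcomes $b$ in the noisy circuit is $\sum_a\|\psi_t(b,a)\|^2$.

Let $A$ be a set of wires that leave gates before $t$. Given indices
$j=(j_w)_{w\in A}$, define $\psi_t^A(b,a,j)$ in the same way, but with
$M_{a_w,j_w}$ in place of $K_{a_w}$ for each $w\in A$.

\begin{Lemma}\label{L:weight}
For each fixed $A$ we have
$\sum_{b,a,j}\|\psi^A_t(b,a,j)\|^2\leq\kappa^{|A|}$.
\end{Lemma}

\begin{proof}
First sum over the labels on the wires leaving gate $t-1$. Each such wire
outside $A$ contributes a factor $1$, and by \eqref{E:M} each one in $A$
contributes a factor at most $\kappa$. Next sum over $b_{t-1}$. The earlier
outcomes are held fixed, so the instrument is fixed too, and this contributes
a factor $1$. We are left with the corresponding sum at time $t-1$, and the
claim follows by induction.
\end{proof}

A \df{record} at time $t$ is a triple $(b,a,y)$, where $y$ assigns a standard
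basis vector of $\C^d$ to each living wire. Give it the probability
\[
\mu_t(b,a,y)=|\langle y,\psi_t(b,a)\rangle|^2 .
\]
There is only one record at time $1$. At time $T+1$ no wire is alive, and the
law of $b$ under $\mu_{T+1}$ is the one that we want to sample.

For $t\leq T$, let $H_t$ be the tensor product of the wires entering gate $t$.
Its dimension is at most $d^k$. Write a record at time $t$ as $(m,x)$, where
$x$ is the part of $y$ on these wires and $m$ is everything else. Let
$\varphi=\varphi(m)\in H_t$ be the vector with coordinates
$\varphi(x)=\langle y,\psi_t(b,a)\rangle$, so that
\begin{equation}\label{E:mu}
\mu_t(m,x)=|\varphi(x)|^2 .
\end{equation}

A record at time $t+1$ is a pair $(m,\zeta)$, where $\zeta$ consists of $b_t$
together with labels $a'$ and basis vectors $y'$ on the wires leaving $t$. For
a non-zero vector $u\in H_t$, put
\[
Q_{m,u}(\zeta)=\frac{1}{\|u\|^2}\,
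\Bigl|\Bigl\langle y',\Bigl(\bigotimes_{w\text{ leaves }t}K_{a'_w}\Bigr)
G_{b_t}u\Bigr\rangle\Bigr|^2 .
\]
This is the law of the outcome of a certain measurement of the state
$u/\|u\|$, and the measurement depends only on $m$. If $\varphi\neq0$ then
\begin{equation}\label{E:step}
\mu_{t+1}(m,\zeta)=\|\varphi\|^2\,Q_{m,\varphi}(\zeta),
\end{equation}
while if $\varphi=0$ the left side vanishes.

Our algorithm has the following form. Given a record $(m,x)$ at time $t$, it
computes a non-zero \df{guess} $u=u_t(m,x)\in H_t$, draws $\zeta$ from
$Q_{m,u}$, and moves to $(m,\zeta)$. Define the angle between non-zero vectors
by $\cos\angle(u,u')=|\langle u,u'\rangle|/(\|u\|\|u'\|)$.

\begin{Lemma}\label{L:guess}
The total variation distance between $\mu_{T+1}$ and the law of the
algorithm's final record is at most
$\sum_{t=1}^T\E_{\mu_t}\sin\angle(u_t,\varphi)$.
\end{Lemma}

\begin{proof}
By \eqref{E:mu} and \eqref{E:step}, a step that uses the guess $\varphi$
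carries $\mu_t$ exactly to $\mu_{t+1}$. The trace distance between the pure
states given by $u$ and $\varphi$ is $\sin\angle(u,\varphi)$, and this bounds
the total variation distance between $Q_{m,u}$ and $Q_{m,\varphi}$
\cite[\S9.2]{NC}. So the actual step carries $\mu_t$ to within
$\E_{\mu_t}\sin\angle(u_t,\varphi)$ of $\mu_{t+1}$. A Markov kernel does not
increase total variation distance, so these errors add.
\end{proof}

\section{Candidates and odd gates}\label{S:parity}

In this section $t$ and $m$ are fixed. We call gate $t$ the \df{root}, and we
let $W$ be the set of wires with both ends in $\{1,\dots,t\}$. For $w\in W$
write $K_w=K_{a_w}$.

We first express $\varphi$ as a tensor network. For a gate $v<t$, start with
the map $G_{b_v}$ applied at $v$, and contract each outgoing wire $w\notin W$
with the covector $y_w^*K_{a_w}$. The result is a tensor $\Gamma_v$ with one
index for each wire of $W$ at $v$. Let $\Gamma_t$ be the identity matrix of
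$H_t$. It has one index for each wire entering $t$, and also a \df{free index}
that ranges over the basis of $H_t$. Then $\varphi$ is obtained from
$\bigotimes_{v\leq t}\Gamma_v$ by contracting the two ends of each wire
$w\in W$ with the matrix $K_w$.

For $A\subseteq W$, let $\Phi_A$ be the tensor obtained by doing this only for
the wires in $W\setminus A$. It has two indices for each wire of $A$, as well
as the free index. In particular, $\Phi_\emptyset=\varphi$.

Let $V(A)$ consist of the root and the ends of the wires in $A$. Call $A$
\df{rooted} if the graph $(V(A),A)$ is connected, ignoring directions. Fix an
integer $r\geq1$ and put $R=(2k-1)r$. A \df{candidate} is a family $F=(F_A)$,
indexed by the rooted sets of size at most $R$, in which $F_A$ is a tensor of
the same shape as $\Phi_A$, and the following conditions hold.
\begin{enumerate}
\item[(I)] If $A\subseteq A'$, then $F_A$ is obtained from $F_{A'}$ by
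  contracting each wire $w\in A'\setminus A$ with $K_w$.
\item[(II)] If $v\in V(A)$ and $A$ contains all the wires of $W$ at $v$, then
  $F_A=\Gamma_v\otimes Y$ for some tensor $Y$ in the remaining indices.
\end{enumerate}
Both conditions are linear in $F$, and both involve only gates near the root.
The family $\Phi$ is a candidate.

We next compare two candidates $F$ and $F'$. Let $P_0$ be the antisymmetric
projection on $H_t\otimes H_t$. In the tensor $F_A\otimes F'_A$, each end of a
wire of $A$ carries a pair of indices, so the wire may be contracted with a
matrix on $\C^d\otimes\C^d$. Contract each $w\in A$ with $(K_w\otimes K_w)P$,
and apply $P_0$ to the two free indices. Call the result
$B(A)\in H_t\otimes H_t$. The quantity that we want to bound is
\[
B(\emptyset)=P_0(F_\emptyset\otimes F'_\emptyset).
\]

A gate $v\in V(A)$ is \df{odd} for $A$ if it is not the root and meets an odd
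number of wires of $A$, or if it is the root and meets an even number. The
degrees in $A$ have an even sum, so \emph{every $A$ has an odd gate}. An odd
gate meets at most $2k-1$ wires of $W\setminus A$, because the root meets at
most $k$ wires of $W$, while any other odd gate meets at most $2k$, of which
at least one is in $A$.

The following identity is the heart of the proof. It is illustrated in
Figure~\ref{F:parity}.

\begin{figure}
\[
\gate{0.4}{0.4}{0.4}\;=\;\gate{2.4}{0.4}{0.4}\;+\;\gate{0.4}{2.4}{0.4}\;+\;
\gate{0.4}{0.4}{2.4}\;-\;2\;\gate{2.4}{2.4}{2.4}
\]
\caption{Lemma~\ref{L:parity} at a gate of degree $4$. Thick wires carry
$(K_w\otimes K_w)P$, and thin wires carry $K_w\otimes K_w$.}\label{F:parity}
\end{figure}

\begin{Lemma}\label{L:parity}
Let $A$ be rooted with $|A|\leq R-(2k-1)$, let $v$ be odd for $A$, and let $U$
be the set of wires of $W\setminus A$ at $v$. Then
\[
B(A)=\sum_{J\subseteq U,\ |J|\text{ odd}}c_{|J|}\,B(A\cup J).
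\]
\end{Lemma}

\begin{proof}
For every $J\subseteq U$, the set $A\cup J$ is rooted and has size at most
$R$. Put $A'=A\cup U$. For $J\subseteq U$, define $Z(J)$ by contracting
$F_{A'}\otimes F'_{A'}$ with
\[
(K_w\otimes K_w)P\ \text{ for }w\in A\cup J,\qquad
(K_w\otimes K_w)(I-P)\ \text{ for }w\in U\setminus J,
\]
and then applying $P_0$. Condition (I) gives
\begin{equation}\label{E:Z}
B(A\cup J)=\sum_{J\subseteq J'\subseteq U}Z(J').
\end{equation}

By (II), the tensor $F_{A'}\otimes F'_{A'}$ has $\Gamma_v\otimes\Gamma_v$ as a
factor. It is therefore unchanged if we exchange the two copies of every index
of $\Gamma_v$. In the definition of $Z(J)$, this exchange has the effect of
multiplying the matrix on each wire at $v$ by $S$, on the left or the right.
That changes the sign of $(K_w\otimes K_w)P$ and leaves
$(K_w\otimes K_w)(I-P)$ alone. If $v$ is the root, the free indices are
exchanged as well, and $P_0$ gives one more change of sign. Since $v$ is odd
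for $A$, in both cases we find that
\[
Z(J)=(-1)^{1+|J|}Z(J).
\]
Thus $Z(J)=0$ whenever $|J|$ is even. By \eqref{E:Z} and Lemma~\ref{L:tanh},
\[
\sum_{J\subseteq U}c_{|J|}B(A\cup J)
=\sum_{|J'|\text{ odd}}Z(J')\sum_{J\subseteq J'}c_{|J|}
=\sum_{|J'|\text{ odd}}Z(J')=B(A).\qedhere
\]
\end{proof}

We apply the lemma repeatedly, always at the odd gate with the smallest
number. A \df{growth} of length $n$ is a sequence $\bJ=(J_1,\dots,J_n)$ with
the following property. Let $A_i=J_1\cup\dots\cup J_i$, with $A_0=\emptyset$.
Then for each $i<n$, the set $J_{i+1}$ consists of an odd number of wires of
$W\setminus A_i$, all at the smallest odd gate for $A_i$. Write
\[
A(\bJ)=A_n,\qquad c(\bJ)=\prod_{i=1}^n c_{|J_i|}.
\]
The sets $J_i$ are disjoint, and $A(\bJ)$ is rooted, of size at most
$(2k-1)n$. Note that the collection of growths depends only on $t$ and the
architecture, and not on $m$.

\begin{Cor}\label{C:growth}
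For any two candidates,
$B(\emptyset)=\sum_{\bJ}c(\bJ)\,B(A(\bJ))$, where the sum is over growths of
length $r$.
\end{Cor}

\begin{proof}
The identity is trivial for growths of length $0$. For $n<r$,
Lemma~\ref{L:parity} takes us from length $n$ to length $n+1$.
\end{proof}

\section{The least candidate}\label{S:least}

Define the generating function
\[
f_{t,n}(z):=\sum_{\bJ}|c(\bJ)|\,z^{|A(\bJ)|},
\]
where the sum is over growths of length $n$ with root $t$. We will choose the
guess so that its average error is controlled by $f_{t,r}(\kappa)$.

For a candidate $F$ and indices $j=(j_w)_{w\in A}$, let $F_A[j]\in H_t$ be the
vector obtained by contracting each wire $w\in A$ of $F_A$ with
$M_{a_w,j_w}$. Define a seminorm on candidates by
\begin{equation}\label{E:norm}
\|F\|_*^2:=\sum_{\bJ}|c(\bJ)|\sum_j\bigl\|F_{A(\bJ)}[j]\bigr\|^2,
\end{equation}
where $\bJ$ runs over growths of length $r$.

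\begin{Lemma}\label{L:angle}
If $F$ and $F'$ are candidates with $F_\emptyset,F'_\emptyset\neq0$, then
\[
\sin\angle(F_\emptyset,F'_\emptyset)\leq
\sqrt2\,\frac{\|F\|_*\,\|F'\|_*}{\|F_\emptyset\|\,\|F'_\emptyset\|}.
\]
\end{Lemma}

\begin{proof}
By Lemma~\ref{L:singlet} we have $B(A)=P_0\sum_jF_A[j]\otimes F'_A[j]$. So
Corollary~\ref{C:growth} and Cauchy--Schwarz give
\[
\|B(\emptyset)\|\leq\sum_{\bJ}|c(\bJ)|\sum_j
\bigl\|F_{A(\bJ)}[j]\bigr\|\,\bigl\|F'_{A(\bJ)}[j]\bigr\|
\leq\|F\|_*\,\|F'\|_* .
\]
On the other hand, for any $u,u'\in H_t$,
\[
\|P_0(u\otimes u')\|^2=\tfrac12\bigl(\|u\|^2\|u'\|^2-|\langle u,u'\rangle|^2
\bigr).
\]
Taking $u=F_\emptyset$ and $u'=F'_\emptyset$ completes the proof.
\end{proof}

We can now specify the guess. Given the record $(m,x)$, consider the
candidates $F$ with $F_\emptyset(x)=1$. If there are any, they form an affine
space, on which the positive semidefinite quadratic form $\|\cdot\|_*^2$
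attains a minimum. We call a minimizer (selected by any fixed rule) the
\df{least candidate} $\widehat F$, and we set
\[
u_t(m,x):=\widehat F_\emptyset .
\]
If there is no such candidate, let $u_t(m,x)$ be the basis vector $x$.

\begin{Prop}\label{P:error}
For every $t\leq T$,
\[
\E_{\mu_t}\sin\angle(u_t,\varphi)\leq\sqrt2\,d^k\,f_{t,r}(\kappa).
\]
\end{Prop}

\begin{proof}
Consider a record $(m,x)$ of positive probability, so that $\varphi(x)\neq0$.
Then $F=\Phi/\varphi(x)$ is a candidate with $F_\emptyset(x)=1$. Hence the
least candidate exists, and $\|\widehat F\|_*\leq\|F\|_*$. Both $F_\emptyset$
and $\widehat F_\emptyset$ have norm at least $1$, so Lemma~\ref{L:angle}
gives
\[
\sin\angle(u_t,\varphi)\leq\sqrt2\,\|F\|_*^2
=\sqrt2\,\frac{\|\Phi\|_*^2}{|\varphi(x)|^2}.
\]
The denominator may be very small, but by \eqref{E:mu} it is exactly the
probability of the record. There are at most $d^k$ values of $x$, so
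\begin{equation}\label{E:sum}
\E_{\mu_t}\sin\angle(u_t,\varphi)\leq\sqrt2\,d^k\sum_m\|\Phi\|_*^2 ,
\end{equation}
where both $\Phi$ and the seminorm depend on $m$.

Now fix $A$. The coordinates of $\Phi_A[j]$ are the numbers
$\langle y,\psi^A_t(b,a,j)\rangle$, with $x$ varying and the rest of $y$ given
by $m$. Therefore Lemma~\ref{L:weight} gives
\[
\sum_m\sum_j\|\Phi_A[j]\|^2=\sum_{b,a,j}\|\psi_t^A(b,a,j)\|^2\leq\kappa^{|A|}.
\]
Since the growths do not depend on $m$, we may sum \eqref{E:norm} over $m$ one
growth at a time. This yields $\sum_m\|\Phi\|_*^2\leq f_{t,r}(\kappa)$, and
the result follows from \eqref{E:sum}.
\end{proof}

\begin{Lemma}\label{L:time}
The guess can be computed with $e^{O(r)}$ arithmetic operations, where the
implied constant depends only on $d$ and $k$.
\end{Lemma}

\begin{proof}
A rooted set of $n$ wires is the set of wires used by some closed walk of
length $2n$ from the root, so there are at most $(2k)^{2n}$ such sets. Each
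tensor $F_A$ has at most $d^{2R+k}$ entries. Thus a candidate is described by
$e^{O(r)}$ numbers, and (I) and (II) amount to $e^{O(r)}$ linear equations in
them. There are at most $2^R$ growths of length $r$, and for each of them at
most $(2d^2)^R$ choices of $j$, so the quadratic form \eqref{E:norm} can also
be written down with $e^{O(r)}$ operations. Minimizing it over an affine space
requires only the solution of a linear system of this size.
\end{proof}

\section{Analysis of the generating function}\label{S:analysis}

The circuit has now disappeared from the problem, and we need only count
growths. Put
\[
g_k(z):=\sum_{j\text{ odd}}\binom{2k-1}{j}|c_j|\,z^j .
\]
For instance, $g_2(z)=3z+2z^3$, as can be read off from
Figure~\ref{F:parity}.

\begin{Lemma}\label{L:gf}
For all $t$, $n$ and $z\geq0$ we have $f_{t,n}(z)\leq g_k(z)^n$. If
$(2k-1)z<\pi/2$ then
\[
g_k(z)\leq\tan\bigl((2k-1)z\bigr).
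\]
\end{Lemma}

\begin{proof}
The empty growth gives $f_{t,0}=1$. A growth of length $n$ is extended by
choosing a subset $J$ of odd size from a set of at most $2k-1$ unused wires.
This multiplies its contribution by $|c_{|J|}|z^{|J|}$, and the sum of these
factors is at most $g_k(z)$. Hence $f_{t,n+1}(z)\leq g_k(z)f_{t,n}(z)$.

The Taylor coefficients of $\tan z=-i\tanh(iz)$ are non-negative, so they
equal $|c_j|/j!$. The second claim now follows from
$\binom{2k-1}{j}\leq(2k-1)^j/j!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Under either hypothesis we have $g_k(\kappa(\cN))<1$. In the first case this
follows from Lemma~\ref{L:gf} and $\tan(\pi/4)=1$, and in the second it is the
hypothesis itself. Note also that
\[
g_2(5/16)=2045/2048<1.
\]
By continuity we can choose Kraus operators for which $\kappa=\sum_ae(K_a)$
satisfies $g_k(\kappa)<1$.

Run the algorithm of \S\ref{S:records} with the guesses of \S\ref{S:least},
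and output the part $b$ of the final record. By Lemma~\ref{L:guess},
Proposition~\ref{P:error} and Lemma~\ref{L:gf}, the total variation error is
at most
\[
\sqrt2\,d^k\,T\,g_k(\kappa)^r .
\]
This is at most $\delta$ for some $r=O(1+\log(T/\delta))$. Each of the $T$
steps requires one call to the controller, one guess, and one draw from the
explicit distribution $Q_{m,u}$. By Lemma~\ref{L:time}, the total number of
operations is polynomial in $T$ and $1/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:damping}]
We have $\det K_0=\sqrt{1-\gamma}$ and $\det K_1=0$, so
$\kappa(\cD_\gamma)\leq\sqrt{1-\gamma}$. This is at most $5/16$ when
$\gamma\geq231/256$, and it is less than $\pi/(8k-4)$ when
$1-\gamma<\pi^2/(16(2k-1)^2)$. Now apply Theorem~\ref{T:main}.
\end{proof}

We have counted arithmetic operations, but for qubits the algorithm also runs
in polynomial time on a Turing machine, provided that the entries of the $K_a$
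and $G_b$ can be computed to accuracy $\epsilon$ in time polynomial in
$1/\epsilon$. To see this, stack the operators of each instrument or channel
into an isometry, and round it to an isometry over $\mathbb Q(i)$, by
factoring it into reflections and phases and rounding these. An accuracy of
order $\delta/T$ suffices. When $d=2$, the inner sum in \eqref{E:norm} equals
$\|F_A\|_2^2\prod_{w\in A}(|\det K_w|/2)$ with $A=A(\bJ)$. Replacing each
$|\det K_a|$ by a slightly larger rational number only increases the seminorm,
and increases $\kappa$ slightly. What remains is Gaussian elimination over
$\mathbb Q(i)$ and sampling from rational distributions.

Finally, the proof did not use the fact that the noise is the same on every
wire. Different wires may have different channels, as long as their Kraus
representations have bounded length and $\sum_ae(K_a)\leq\kappa$ for a common
$\kappa$ with $g_k(\kappa)<1$.

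\section*{Open problems}
\begin{enumerate}
\item[(i)] Is every qubit channel with $\kappa(\cN)<1/(2k-1)$ $k$-simulable?
  This would match the percolation bound of \S\ref{S:prelim}, and would give
  $\gamma_c\leq8/9$. Is $\gamma_c\leq1/2$? (This is the point at which the
  quantum capacity of $\cD_\gamma$ vanishes.)
\item[(ii)] How does the critical damping strength depend on the arity?
  Theorem~\ref{T:damping} gives simulability when $1-\gamma$ is a small
  multiple of $k^{-2}$. Does a small multiple of $k^{-1}$ suffice?
\item[(iii)] Does Theorem~\ref{T:damping} remain true if the controller may
  choose the wiring, as well as the gates, in response to earlier outcomes?
  The proof of Proposition~\ref{P:error} needs the growths to be independent
  of the record.
\end{enumerate}

\end{document}
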